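\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{rem}{Remark}

\title{A short proof that plactic monoids\\ have decidable first order theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Turaev's theorem that every plactic monoid of finite rank is interpretable in Presburger arithmetic, uniformly in the rank, and so has decidable first order theory. The product of two tableaux is described by one explicit quantifier-free formula, obtained by counting the letters in unions of increasing subsequences. The proof needs no rewriting system, no induction on the rank and no analysis of the insertion algorithm. We also recover, briefly, the bi-interpretability with Presburger arithmetic and the decidability of the Diophantine problem in infinite rank.
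\end{abstract}
\tableofcontents

\section{Introduction}

The plactic monoid $P_n$ is the monoid of semistandard Young tableaux with entries in $\{1,\dots,n\}$. Its multiplication comes from Schensted's insertion algorithm \cite{Schensted}, its presentation is due to Knuth \cite{Knuth}, and its systematic study began with Lascoux and Sch\"utzenberger \cite{LS}. Cain, Gray and Malheiro \cite{CGM} found a finite complete rewriting system for it, and Johnson and Kambites \cite{JK} represented it faithfully by tropical matrices, which shows that it satisfies a nontrivial identity.

Whether a system of equations has a solution, and whether an identity holds, are both first order questions. Turaev \cite{Turaev, Thesis} proved that the whole first order theory of $P_n$ is decidable, by interpreting $P_n$ in Presburger arithmetic. That proof encodes a tableau by its normal form in the rewriting system of \cite{CGM}, and defines multiplication by induction on $n$. The inductive step detaches the bottom row, inserts a power of a letter into it by a case analysis, multiplies the upper parts in rank $n-1$, and reassembles the columns by a further recursion. An independent proof of interpretability by Brough and Cain is announced in \cite{Turaev}. We have not seen it, and cannot compare it with ours.

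In this paper we prove the same theorem without following the insertion algorithm at all. A tableau is determined by $n^2$ numbers which can be read off \emph{any} word representing it, each being the largest size of a suitable union of increasing subsequences. On a word $x_1^{m_1}\cdots x_k^{m_k}$, such a union may as well take each block $x_t^{m_t}$ whole or not at all, so its largest size is a maximum of finitely many fixed sums of exponents. The concatenation of two tableaux is a word of this form with $k=2n^2$, and a maximum of sums is definable in Presburger arithmetic. This is the entire argument.

The combinatorial ingredients are classical. The numbers just mentioned are the invariants of Greene \cite{Greene}, and we include the standard proof of the part of Greene's theorem that we use (see \cite[Section 3.1]{Fulton}). Their expression as maxima of sums is familiar, in the language of nonintersecting paths, from the piecewise linear form of the RSK correspondence \cite{Kirillov, NY}. The same numbers occur among the matrix entries in \cite[Section 2]{JK}, where they are used to prove faithfulness. The idea of writing every element as a bounded product of powers of letters is already in \cite{Turaev}. Our contribution is to observe that these ingredients give the interpretation directly. The main proof quotes only two results: that tableaux form a cross-section of $P_n$, and that Presburger arithmetic is decidable.

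Section \ref{sec:two} illustrates the method in rank 2. Section \ref{sec:general} contains the complete proof, and does not depend on section \ref{sec:two}. Sections \ref{sec:bi} and \ref{sec:infinite} recover the further results of \cite{Turaev}, on bi-interpretability and on equations in infinite rank.

\subsection*{Notation and conventions}
Throughout, $\mathbb{N}=\{0,1,2,\dots\}$ and $A=\{1,\dots,n\}$ with $n\geq 1$. The set of words over $A$ is $A^*$, and $\varepsilon$ is the empty word. Exponents on letters denote repetition, and may be zero.

\section{Background}
\subsection{The plactic monoid}

The \emph{plactic monoid} $P_n$ is the quotient of $A^*$ by the congruence $\equiv$ generated by the \emph{Knuth relations}
$$xzy\equiv zxy\quad(x\leq y<z),\qquad\qquad yxz\equiv yzx\quad(x<y\leq z).$$

A \emph{tableau} is a Young diagram, drawn with its longest row at the bottom, filled with letters of $A$ so that the rows weakly increase rightwards and the columns strictly increase upwards. We number its rows from the bottom; there are at most $n$ of them. Its \emph{row reading} is the word obtained by concatenating the rows from top to bottom. The following fact identifies $P_n$ with the set of tableaux.

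\begin{lemma}[Knuth \cite{Knuth}; see {\cite[Theorem 5.2.5]{Loth}}]\label{lem:knuth}
Every word in $A^*$ is congruent to the row reading of exactly one tableau.
\end{lemma}

\subsection{Interpretations, theories, and Presburger arithmetic}

As in \cite{Turaev}, the language of $P_n$ consists of multiplication, $\varepsilon$, and a constant for each letter of $A$. By \emph{Presburger arithmetic} we mean the structure $(\mathbb{N},0,1,+,\leq)$.

\begin{lemma}[Presburger \cite{Presburger}]\label{lem:pres}
The first order theory of $(\mathbb{N},0,1,+,\leq)$ is decidable.
\end{lemma}

Maxima can be used freely in this structure, since $s=\max(s_1,\dots,s_r)$ abbreviates the quantifier-free formula $\bigwedge_l(s_l\leq s)\land\bigvee_l(s_l=s)$.

An \emph{interpretation} of a structure $\mathcal{N}$ in a structure $\mathcal{M}$ is a bijection from a definable subset of some $\mathcal{M}^d$ onto $\mathcal{N}$, under which the constants, the relations and the graphs of the operations of $\mathcal{N}$ have definable preimages. Given interpretations in both directions, composing them interprets each structure in itself. If both composite maps are definable, the structures are \emph{bi-interpretable}. See \cite[Chapter 5]{Hodges} for these notions.

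\section{The case $n=2$}\label{sec:two}

A tableau on two letters has row reading $2^{a_{22}}1^{a_{11}}2^{a_{12}}$, where $a_{pq}$ counts the letters $q$ in row $p$. The product of two tableaux is therefore represented by a word
$$2^{a_{22}}\,1^{a_{11}}\,2^{a_{12}}\;2^{b_{22}}\,1^{b_{11}}\,2^{b_{12}}.$$
Let $c_{11},c_{12},c_{22}$ describe the tableau congruent to this word. Counting each letter gives
$$c_{11}=a_{11}+b_{11},\qquad c_{12}+c_{22}=a_{12}+a_{22}+b_{12}+b_{22}.$$
By Schensted's theorem \cite{Schensted}, the bottom row is as long as a longest weakly increasing subsequence of the word. Such a subsequence consists of whole blocks, so
$$c_{11}+c_{12}=\max(a_{22}+a_{12}+b_{22}+b_{12},\ a_{11}+a_{12}+b_{22}+b_{12},\ a_{11}+b_{11}+b_{12}).$$
These three equations define the product in Presburger arithmetic. In higher rank we do the same, using several subsequences at once.

\section{The general case}\label{sec:general}

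\subsection{Unions of increasing subsequences}

The \emph{matrix} of a tableau is the array $a\in\mathbb{N}^{n\times n}$ in which $a_{pq}$ is the number of letters $q$ in row $p$. For any $a\in\mathbb{N}^{n\times n}$ and $1\leq i,j\leq n$, put
$$W(a)=(1^{a_{n1}}\cdots n^{a_{nn}})\cdots(1^{a_{11}}\cdots n^{a_{1n}}),\qquad \sigma_{ij}(a)=\sum_{p\leq i,\ q\leq j}a_{pq}.$$
The tableau with matrix $a$ has row reading $W(a)$. By inclusion and exclusion, the numbers $\sigma_{ij}(a)$ determine $a$.

\begin{defn}
A \emph{chain} in a word $w$ is a set of positions, possibly empty, whose letters weakly increase from left to right. A set of positions is \emph{$(i,j)$-admissible} if it is a union of $i$ chains and all its letters are at most $j$. Let $g_{ij}(w)$ be the largest size of an $(i,j)$-admissible set.
\end{defn}

Subsets of chains are chains, so the $i$ chains can always be taken to be disjoint.

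\begin{lemma}[Greene]\label{lem:greene}
If $w$ is congruent to the row reading of a tableau with matrix $c$, then $g_{ij}(w)=\sigma_{ij}(c)$ for all $i,j$.
\end{lemma}
\begin{proof}
Suppose first that $w$ is the row reading itself. The entries at most $j$ in the bottom $i$ rows form an admissible set of size $\sigma_{ij}(c)$. No admissible set has more entries in any column. Indeed, a column is a strictly decreasing subsequence of $w$, so it meets each chain at most once. If $h$ of its entries are at most $j$, an admissible set therefore contains at most $\min(i,h)$ of them, and exactly this many lie in the bottom $i$ rows.

It remains to show that a Knuth relation preserves $g_{ij}$. Each relation turns a word $u$ into a word $v$ by changing an adjacent pair $xz$, with $x<z$, into $zx$. We follow the individual letters through this swap. No chain of $v$ contains both swapped letters, so every chain of $v$ is a chain of $u$, and $g_{ij}(v)\leq g_{ij}(u)$.

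Conversely, take $i$ disjoint chains in $u$ with letters at most $j$. They remain chains in $v$, unless one of them contains both swapped letters and so reads $\alpha xz\beta$. In that case the third letter $y$ of the relation satisfies $y\leq z\leq j$. It is not on this chain, since neither $xzy$ nor $yxz$ is weakly increasing. So it lies either on none of the chains, or on a second one, $\gamma y\delta$. Replace the one or two chains concerned as follows.
$$\begin{array}{l|c|c}
 & y\text{ on no chain} & y\text{ on }\gamma y\delta\\ \hline
xzy\to zxy\quad(x\leq y<z) & \alpha xy\beta & \alpha xy\delta,\ \ \gamma z\beta\\
yxz\to yzx\quad(x<y\leq z) & \alpha yz\beta & \alpha x\delta,\ \ \gamma yz\beta
\end{array}$$
Here $\alpha,\gamma$ lie to the left of the three letters of the relation and $\beta,\delta$ lie to their right, so each replacement is a subsequence of $v$. It is weakly increasing by the inequalities in the first column. We obtain $i$ disjoint chains in $v$, with letters at most $j$ and with the same total size. Hence $g_{ij}(u)\leq g_{ij}(v)$.
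\end{proof}

\begin{lemma}\label{lem:blocks}
Let $x_1,\dots,x_k\in A$. For all $m_1,\dots,m_k\in\mathbb{N}$,
$$g_{ij}(x_1^{m_1}\cdots x_k^{m_k})=\max_I\ \sum_{t\in I}m_t,$$
where $I$ ranges over the $(i,j)$-admissible sets of the word $x_1\cdots x_k$.
\end{lemma}
\begin{proof}
Let $\pi$ send every position in the block $x_t^{m_t}$ to $t$. This map preserves letters and weakly preserves order, so images and preimages of chains are chains, and likewise for admissible sets. An admissible $I$ thus gives an admissible set $\pi^{-1}(I)$ of size $\sum_{t\in I}m_t$. Every admissible set $J$ of the expanded word lies in one of these, namely $\pi^{-1}(\pi(J))$.
\end{proof}

\subsection{The formula defining multiplication}

Let $S\subseteq\mathbb{N}^{n\times n}$ be the set of matrices of tableaux. By Lemma \ref{lem:knuth}, sending $a$ to the class of $W(a)$ is a bijection $\phi:S\to P_n$.

\begin{thrm}\label{thm:interpret}
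The map $\phi$ interprets $P_n$ in Presburger arithmetic, by quantifier-free formulas which can be computed from $n$.
\end{thrm}
\begin{proof}
Let $k=2n^2$ and $x_1\cdots x_k=(12\cdots n)^{2n}$. Let $\mathcal{F}_{ij}$ be the finite, computable family of $(i,j)$-admissible sets of this word. For all $a,b\in\mathbb{N}^{n\times n}$ we have $W(a)W(b)=x_1^{m_1}\cdots x_k^{m_k}$, where $m_1,\dots,m_k$ are the entries of $a$ and $b$ listed in a fixed order. Consider the quantifier-free formula
$$M(a,b,c):\qquad\bigwedge_{1\leq i,j\leq n}\Big(\sigma_{ij}(c)=\max_{I\in\mathcal{F}_{ij}}\ \sum_{t\in I}m_t\Big).$$
By Lemma \ref{lem:blocks}, it says that $\sigma_{ij}(c)=g_{ij}(W(a)W(b))$ for all $i,j$. By Lemma \ref{lem:greene}, and since the $\sigma_{ij}(c)$ determine $c$, this holds exactly when $c$ is the matrix of the tableau congruent to $W(a)W(b)$.

Hence $M(a,0,a)$ defines $S$, and on $S$ the formula $M(a,b,c)$ defines the relation $\phi(a)\phi(b)=\phi(c)$. Finally, $\varepsilon$ corresponds to the zero matrix, and a letter $x$ to the matrix whose only nonzero entry is $a_{1x}=1$.
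\end{proof}

\begin{thrm}\label{thm:decide}
The first order theory of $P_n$ is decidable for every $n$, by a single algorithm which takes $n$ as part of its input.
\end{thrm}
\begin{proof}
Given a sentence, introduce extra variables so that each atomic formula has the form $X=Y$, $XY=Z$, or $X=e$ for a constant $e$. Replace each variable by a matrix of variables ranging over $S$, and each atomic formula by its translation from Theorem \ref{thm:interpret}. The resulting sentence holds in Presburger arithmetic if and only if the original holds in $P_n$. Now apply Lemma \ref{lem:pres}.
\end{proof}

In particular, the Diophantine problem and identity checking are decidable in $P_n$.

\begin{rem}
The interpretation in \cite{Turaev} encodes a tableau by the multiplicities of its columns, and it too follows from Theorem \ref{thm:interpret}. Whether a vector of multiplicities comes from a tableau depends only on which entries are nonzero, so the domain is definable. The matrix of a tableau is the sum of the matrices of its columns, so a linear substitution in $M$ defines the product.
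\end{rem}

\section{Definable submonoids and bi-interpretability}\label{sec:bi}

For $u\in P_n$, write $u^*=\{u^m\mid m\in\mathbb{N}\}$. To recover arithmetic inside $P_n$, we only have to compare the exponents of different letters.

\begin{lemma}\label{lem:powers}
For each $x\in A$, the sets $x^*$ and $\{(1^m,x^m)\mid m\in\mathbb{N}\}$ are definable in $P_n$.
\end{lemma}
\begin{proof}
The Knuth relations preserve the number of occurrences of each letter. So $u\in x^*$ if and only if $\bigwedge_{y\in A\setminus\{x\}}\neg\exists v\,\exists v'\,(u=vyv')$. For the second set we may assume $x>1$, and it suffices to show that $w=x^k1^l$ commutes with both $1$ and $x$ if and only if $k=l$.

The longest chains in $1w$ and $w1$ have sizes $\max(k,l)+1$ and $\max(k,l+1)$. By Lemma \ref{lem:greene}, $1w\equiv w1$ therefore forces $k\leq l$. The longest chains in $wx$ and $xw$ have sizes $\max(k,l)+1$ and $\max(k+1,l)$, so $wx\equiv xw$ forces $l\leq k$.

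Conversely, the Knuth relations $1x1\equiv x11$ and $x1x\equiv xx1$ say that $t=x1$ commutes with $1$ and with $x$. Hence $xt^k1\equiv t^{k+1}$, and by induction $x^k1^k\equiv t^k$, which commutes with both letters.
\end{proof}

\begin{thrm}\label{thm:bi}
For every $n\geq 1$, the monoid $P_n$ is bi-interpretable with Presburger arithmetic.
\end{thrm}
\begin{proof}
The bijection $\psi:1^*\to\mathbb{N}$, $1^m\mapsto m$, has definable domain and turns multiplication into addition. As $\leq$ is definable from addition, $\psi$ is an interpretation.

One composite of $\phi$ and $\psi$ sends the matrix with $a_{11}=m$ and all other entries zero to $m$, and is clearly definable. The other sends the tuple $(1^{a_{pq}})_{p,q}$, for $a\in S$, to the class of $W(a)$. Its domain is definable because $\psi$ is an interpretation. Its value is the product, in a fixed order, of the elements $q^{a_{pq}}$, and each of these is definable from $1^{a_{pq}}$ by Lemma \ref{lem:powers}.
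\end{proof}

\begin{cor}
Any two plactic monoids of finite positive rank are bi-interpretable. The submonoid generated by any column is definable in $P_n$.
\end{cor}
\begin{proof}
The first claim holds because bi-interpretability is transitive. For the second, the definability of the composite above shows that $\phi(X)$ is definable in $P_n$ whenever $X\subseteq S$ is definable in Presburger arithmetic. The $m$-th power of a column $u$ is the tableau with $m$ columns equal to $u$, since reading a tableau by columns or by rows gives congruent words \cite[Chapter 5]{Loth}. So $\phi^{-1}(u^*)$ is the set of multiples of one matrix, which is definable.
\end{proof}

\section{The Diophantine problem in the infinite case}\label{sec:infinite}

For a totally ordered set $L$, let $P(L)$ be the monoid generated by $L$ subject to the Knuth relations. The uniformity in Theorem \ref{thm:decide} is all that is needed for the following result. The reduction is Turaev's \cite{Turaev}.

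\begin{thrm}
If $L$ is the set of positive integers or the set of all integers, it is decidable whether a finite system of equations with constants has a solution in $P(L)$.
\end{thrm}
\begin{proof}
Choose a finite nonempty interval $J\subseteq L$ containing every letter that occurs in the constants. Erasing the letters outside $J$ respects the Knuth relations: if $x$ and $z$ both survive then so does $y$, and otherwise the two sides become the same word. So erasure induces a homomorphism $P(L)\to P(J)$, while inclusion induces a homomorphism $P(J)\to P(L)$. Both fix the constants, so both send solutions to solutions. The system is therefore solvable in $P(L)$ if and only if it is solvable in $P(J)\cong P_{|J|}$, which is decided by Theorem \ref{thm:decide}.
\end{proof}

Turaev also asks whether the full first order theories of these two monoids are decidable. Our argument does not answer this, since the number of coordinates in Theorem \ref{thm:interpret} grows with the rank.

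\end{document}
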